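# All-or-nothing for every planted subgraph

Claude

*Autonomous unpublished manuscript*

## Abstract

Mossel, Niles-Weed, Sohn, Sun and Zadik characterized the all-or-nothing transition for dense, delocalized planted subgraphs, and asked for a characterization valid for all graphs. We give one. The transition occurs exactly when a family of first-moment thresholds collapses to one value and, at that value, the first-moment bound on the probability that $G(n,p)$ contains the graph is exponentially tight.

The second condition is automatic when the average degree diverges and the maximum degree is $n^{o(1)}$. In that range we determine the whole limiting MMSE curve, extending a theorem of Lee, Pernice, Rajaraman and Zadik. Both degree conditions are sharp. We also prove the transition for every connected vertex-transitive graph whose order diverges and is $o(n)$.

## 1. Introduction

### 1.1 The model

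Graphs have no isolated vertices and are identified with their edge sets. Let $H=H_n$ have $K\ge1$ edges, $v\le n$ vertices and maximum degree $\Delta$. Limits may be taken along any infinite set of values of $n$.

Let $S$ be a uniformly random copy of $H$ in the complete graph $K_n$, and let $G\sim G(n,p)$ be independent of $S$. We observe $Y=S\cup G$. Put
$$\operatorname{mmse}(p)=\frac1K\,\mathbb E\big\|\mathbf 1_S-\mathbb E[\mathbf 1_S\mid Y]\big\|^2 .$$
This is nondecreasing in $p$ [1, Lemma 3.2]. We set it equal to $1$ for $p>1$.

The model has an **all-or-nothing transition (AoN) at** $p_*=p_*(n)\in(0,1]$ if, for every fixed $\varepsilon\in(0,1)$,
$$\operatorname{mmse}((1-\varepsilon)p_*)\to0\quad\text{("all")},\qquad \operatorname{mmse}((1+\varepsilon)p_*)\to1\quad\text{("nothing")}.$$

Let $M_J$ be the number of copies of a graph $J$ in $K_n$, with $M_\emptyset=1$. Define
$$\mu_J(p)=M_Jp^{|J|},\qquad \Phi(p)=\min_{J\subseteq H}\mu_J(p),\qquad f(p)=\mathbb P\big(G(n,p)\text{ contains a copy of }H\big),$$
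with $f(p)=1$ for $p>1$. Markov's inequality gives $f\le\Phi\le1$.

For $q\in[0,1)$ define, with $I$ and $J$ ranging over subgraphs of $H$,
$$\psi_q=\max_{|J|\ge\max(1,qK)}M_J^{-1/|J|},\qquad 
\tau_q=\min_{|I|\le qK}\ \max_{|J|>qK}\Big(\frac{M_I}{M_J}\Big)^{1/(|J|-|I|)} .$$
The first is the generalized expectation threshold of [1]. The second is a version of the min–max threshold of [2] that takes automorphisms into account. It is the least $p$ at which some minimizer of $\mu_J(p)$ has at most $qK$ edges. Taking $I=\emptyset$ shows that $\tau_q\le\psi_q\le1$.

### 1.2 Previous results

Call $H$ *dense* if $K/(v\log v)\to\infty$.

**Mossel, Niles-Weed, Sohn, Sun and Zadik** [1, Theorem 2.5] proved that a dense, delocalized $H$ has AoN if and only if $\psi_q/\psi_{q'}\to1$ for all $q,q'\in(0,1)$. For other graphs they gave sufficient conditions. One is a second-moment "growth condition" [1, Theorem 3.4]. Another covers strongly balanced graphs of size $O(\log n/\log\log n)$ [1, Theorem 4.9]. Their conclusion asks for a characterization for all $H$.

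**Lee, Pernice, Rajaraman and Zadik** [2] determined the limiting MMSE curve for every dense $H$, without delocalization. For arbitrary $H$ they located the curve up to constant factors in $p$, which does not decide AoN.

Later general results concern other regimes. Hou and Liu [3] treat weighted models on the coarser scale of $\log p$. Huleihel [4] treats exact and almost exact recovery with fixed edge probabilities. Sharper results are known for particular sparse models, such as $k$-factors and unions of cycles [5]. To my knowledge, [1] and [2] are the best previous general results on AoN as defined above.

### 1.3 New results

The main theorem has no hypothesis on $H$.

**Theorem 1.** *For every sequence $H$ and every sequence $p_*\in(0,1]$, the following are equivalent.*

* **(A)** *AoN holds at $p_*$.*
* **(B)** *$\tau_q/p_*\to1$ for every fixed $q\in(0,1)$, and $f(p_*)\ge e^{-o(K)}\Phi(p_*)$.*
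* **(C)** *$f(p_*/2)\le 2^{-K+o(K)}f(p_*)$ and $f(2p_*)\le e^{o(K)}f(p_*)$.*

*Moreover, the "all" half of (A) is equivalent to the first inequality in (C).*

Thus AoN is decided by three values of the containment probability in the unplanted model, and it can only occur at $p_*\sim\tau_{1/2}$.

To compare with [1], call $H$ **delocalized** if $\Phi(C\psi_{q_0})\ge e^{-o(K)}$ for some constants $q_0\in(0,1)$ and $C\ge1$. This holds whenever $\psi_0=O(\psi_{q_0})$. It also holds for every dense graph that is delocalized in the sense of [1] (see Section 4).

**Corollary 2.** *A delocalized $H$ has AoN at $p_*$ if and only if $\psi_q/p_*\to1$ for every $q\in(0,1)$ and $f(p_*)\ge e^{-o(K)}$.*

The condition on $f$ can be dropped far beyond the dense regime.

**Theorem 3.** *Suppose that $K/v\to\infty$, and that $\Delta=n^{o(1)}$ or $H$ is dense. Then $f(p)\ge e^{-o(K)}\Phi(p)$ uniformly in $p$. For all fixed $q\in[0,1)$ and $\varepsilon\in(0,1)$,*
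$$\operatorname{mmse}((1-\varepsilon)\tau_q)\le1-q+o(1),\qquad \operatorname{mmse}((1+\varepsilon)\tau_q)\ge1-q-o(1).$$
*AoN holds at $p_*$ if and only if $\tau_q/p_*\to1$ for all $q\in(0,1)$. If $H$ is delocalized, $\tau_q$ may be replaced by $\psi_q$ in this criterion.*

The dense case is the one treated in [1, 2]. The case $\Delta=n^{o(1)}$ is new. Together they cover, for example, all regular graphs whose degree diverges, however slowly, including spanning ones.

**Theorem 4.** *Every connected vertex-transitive $H$ with $v\to\infty$ and $v=o(n)$ has AoN at $M_H^{-1/K}$.*

This includes cycles, tori and connected Cayley graphs of any degree. For cycles, [1] required $v\le\log n/(6\log\log n)$.

The last result shows that the condition on $f$ is needed in general, and that both degree conditions in Theorem 3 are sharp.

**Proposition 5.**

* **(a)** *Fix $r\ge3$, and let $H$ consist of $\lfloor\log n\rfloor$ disjoint $r$-cliques. Then $H$ is delocalized and $\tau_q\sim\psi_q\sim M_H^{-1/K}$ for all $q\in(0,1)$, but AoN fails.*
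* **(b)** *Fix an integer $C\ge1$ and $\beta\in[0,1]$. There is a delocalized sequence with $K\ge Cv\log v$, $v\le n^{1/C}$ and $\tau_q,\psi_q\to1/2$ for all $q\in(0,1)$, which has AoN if and only if $\beta\ge1/2$. For $\beta<\log_2(3/2)\approx0.585$ it violates the growth condition of [1].*

So the limits of the first-moment thresholds do not decide AoN. The growth condition is also not necessary, even when AoN occurs at $M_H^{-1/K}$.

## 2. Four functions

Write $p=e^{-x}$, $x_*=\log(1/p_*)$ and $x_q=\log(1/\tau_q)\ge0$.

Let $Z=Z(Y)\ge1$ be the number of copies of $H$ in $Y$. By Bayes' rule, as in [1], $S$ is uniform among these copies given $Y$. The likelihood ratio of $Y$ with respect to $G(n,p)$ is $L=Z/(M_Hp^K)$. Therefore
$$f(p)=\mathbb E[1/L]=M_Hp^K\,\mathbb E[1/Z].\tag{1}$$
By symmetry, the conditional law of $Z$ given $S$ does not depend on $S$.

For an edge $i$ of $K_n$ let $m_i=\mathbb P(i\in S\mid Y)$. Then
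$$\sum_i m_i=K,\qquad Z(Y\setminus\{i\})=(1-m_i)Z(Y).\tag{2}$$
Put $\varrho(x)=1-\operatorname{mmse}(e^{-x})$, a nondecreasing function on $\mathbb R$. If $x\ge0$ and $S'$ is a fresh sample from the posterior, then
$$K\varrho(x)=\mathbb E\sum_i m_i^2=\mathbb E|S\cap S'|.$$

Let $T$ be a uniformly random copy of $H$, independent of $S$. Define
$$F(x)=-\log\Phi(e^{-x})=\max_{J\subseteq H}\big(|J|x-\log M_J\big),\qquad R(x)=-\log f(e^{-x}),$$
$$D(x)=\mathbb E\log L,\qquad A(x)=\log\mathbb E\,e^{x|S\cap T|}.$$
Note that $D(0)=0$, and set $D(x)=0$ for $x<0$.

The function $F$ is convex and piecewise linear, with slopes in $[0,K]$. By the definition of $\tau_q$,
$$F\text{ has slope at most }qK\text{ on }(-\infty,x_q)\text{ and more than }qK\text{ on }(x_q,\infty).\tag{3}$$

**Lemma 6.**

* (a) $F\le R\le D$ on $\mathbb R$.
* (b) For $x\ge0$ and $t\in\mathbb R$, $\;D(x)+tK\varrho(x)\le A(x+t)$. In particular $D(x)\le A(x)$.
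* (c) For all $x,t\in\mathbb R$, both $A(x+t)$ and $D(x+t)$ are at most $F(x)+2K\log(1+e^{t/2})$.

*Proof.* (a) All three functions vanish for $x\le0$. For $x>0$, use $f\le\Phi$, and apply Jensen's inequality to (1).

(b) Let
$$L_t=\frac1{M_Hp^K}\sum_{H'\subseteq Y}e^{t|S\cap H'|}=L\cdot\mathbb E\big[e^{t|S\cap S'|}\mid S,Y\big],$$
where $H'$ ranges over copies of $H$. Jensen's inequality gives $\mathbb E\log L_t\ge D(x)+tK\varrho(x)$. Also $\mathbb P(H'\subseteq Y\mid S)=p^{K-|S\cap H'|}$, so $\mathbb E L_t=e^{A(x+t)}$. Now use $\mathbb E\log L_t\le\log\mathbb EL_t$.

(c) Fix $S$, and let $J\subseteq S$. We use a double count from [1]: $\mathbb P(J\subseteq T)$ is the number of copies of $J$ in $H$ divided by $M_J$. It is therefore at most $\binom K{|J|}/M_J$. Hence
$$e^{A(x+t)}\le\sum_{J\subseteq S}\binom K{|J|}\frac{e^{(x+t)|J|}}{M_J}\le e^{F(x)}\sum_{j=0}^K\binom Kj^2e^{tj}\le e^{F(x)}(1+e^{t/2})^{2K}.$$
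The bound for $D$ follows from (b) if $x+t\ge0$, and is trivial otherwise. ∎

Let $\gamma(r)=\sum_{j\ge1}r^j/(j(j+1))$ for $r\in[0,1]$. This function is continuous, strictly increasing and convex, with $\gamma(0)=0$ and $\gamma(1)=1$. It satisfies $r\gamma(r)=r+(1-r)\log(1-r)$.

**Lemma 7.** $D$ is continuous, and $\gamma(\varrho(x))\le D'(x)/K\le\varrho(x)$ for $x\ne0$.

*Proof.* The formula for $D'$ and the upper bound come from [1, Lemma 5.9]. We repeat the calculation. Only $x>0$ needs proof. For any function $h$,
$$p\frac{d}{dp}\mathbb Eh(G)=\sum_i\mathbb E\big[h(G)-h(G\setminus\{i\})\big].$$
Apply this to $\log Z(S\cup G)$, use (2), and condition on $Y$:
$$p\frac d{dp}\mathbb E\log Z=-\mathbb E\sum_{i\notin S}\log(1-m_i)=-\mathbb E\sum_i(1-m_i)\log(1-m_i).$$
Since $D=\mathbb E\log Z-\log M_H+Kx$, we obtain $D'=\mathbb E\sum_im_i\gamma(m_i)$. The upper bound follows from $\gamma(r)\le r$. The lower bound is Jensen's inequality with weights $m_i/K$. ∎

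Say that a function $U=U_n$ has a **corner** at $x_*$ if, for every fixed $t\in\mathbb R$,
$$U(x_*+t)=U(x_*)+K\max(t,0)+o(K).\tag{4}$$

**Lemma 8.**

* (a) The "all" half of AoN at $p_*$ is equivalent to (4) for $D$ at every $t>0$, and also to (4) for $D$ at a single $t>0$.
* (b) The same holds for the "nothing" half, with $t<0$.
* (c) $F$ has a corner at $x_*$ if and only if $\tau_q/p_*\to1$ for all $q\in(0,1)$.
* (d) If $\Phi(p_*)\ge e^{-o(K)}$ and $\mu_H(p_*)\le e^{o(K)}$, then $H$ is delocalized and $\tau_q\sim\psi_q\sim p_*$ for all $q\in(0,1)$.

*Proof.* (a) "All" means that $\varrho(x_*+s)\to1$ for each $s>0$. By Lemma 7 and dominated convergence, this gives (4) for every $t>0$. Conversely, (4) for one $t>0$ gives $\int_0^t(1-\varrho(x_*+s))\,ds\to0$. Monotonicity of $\varrho$ then gives "all".

(b) The argument is the same. For the converse, (4) gives $\int_t^0\gamma(\varrho(x_*+s))\,ds\to0$.

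(c) If $x_q-x_*\to0$ for all $q\in(0,1)$, then (3) gives a corner. Conversely, fix $q\in(0,1)$ and $\delta>0$. If $x_q\ge x_*+\delta$, then $F(x_*+\delta)-F(x_*)\le qK\delta$. If $x_q\le x_*-\delta$, then $F(x_*)-F(x_*-\delta)\ge qK\delta$. A corner excludes both for large $n$.

(d) For $t\le0$ we have $0\le F(x_*+t)\le F(x_*)=o(K)$. For $t>0$, the term $J=H$ gives $F(x_*+t)\ge Kt-o(K)$. So $F$ has a corner, and $\tau_q\sim p_*$. If $|J|\ge qK$, then
$$M_J^{-1/|J|}=p_*\,\mu_J(p_*)^{-1/|J|}\le(1+o(1))p_*.$$
With $\tau_q\le\psi_q$, this gives $\psi_q\sim p_*$. Finally, $\Phi(2\psi_{1/2})\ge\Phi(p_*)$ for large $n$. ∎

## 3. From the containment probability to the planted model

By (1), $f$ records $\mathbb E[1/Z]$, which could be dominated by a rare event. The MMSE depends on $\mathbb E\log Z$. This section shows that the first inequality in (C) forces the two to agree on the exponential scale.

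Put $\lambda_p(s)=\log\mathbb E Z^{-s}$, a convex function of $s$. The first step is a concentration bound that is uniform in $n$, $p$ and the shape of $H$.

**Lemma 9.** For $0\le s\le1$, $\;\lambda_p(s)\le-s\,\mathbb E\log Z+Ks^2$.

*Proof.* We use the entropy method and Herbst's argument. Write $\operatorname{Ent}(h)=\mathbb E[h\log h]-\mathbb Eh\,\log\mathbb Eh$. Suppose that $h>0$ is a function of independent variables, and that each $h_i>0$ does not depend on the $i$th variable. Tensorization and the variational formula for entropy [6, Chapters 4 and 6] give
$$\operatorname{Ent}(h)\le\sum_i\mathbb E\big[h\log(h/h_i)-h+h_i\big].$$

Condition on $S$. Take $h=Z(S\cup G)^{-s}$ and $h_i=Z(S\cup(G\setminus\{i\}))^{-s}$. The terms with $i\in S$ vanish. For $i\notin S$ we have $m_i<1$, and (2) gives $h_i=he^{sy_i}$ with $y_i=-\log(1-m_i)\ge0$. The $i$th integrand is
$$h\,(e^{sy_i}-1-sy_i)\le s^2h\,(e^{y_i}-1)=s^2h\,\frac{m_i}{1-m_i},$$
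by comparison of power series.

The conditional entropy equals the unconditional one, because the law of $Z$ does not depend on $S$. Average over $S$, and then condition on $Y$. Since $h$ is a function of $Y$ and $\mathbb P(i\notin S\mid Y)=1-m_i$, the denominators cancel:
$$\operatorname{Ent}(h)\le s^2\,\mathbb E\Big[h\sum_{i\notin S}\frac{m_i}{1-m_i}\Big]=s^2\,\mathbb E\Big[h\sum_{i:\,m_i<1}m_i\Big]\le s^2K\,\mathbb Eh .$$
This says that $s\lambda_p'(s)-\lambda_p(s)\le Ks^2$, or $(\lambda_p(s)/s)'\le K$. Integrate from $0$, where $\lambda_p(s)/s\to-\mathbb E\log Z$. ∎

**Lemma 10.** Let $p=e^{-x}\in(0,1]$ and $\kappa=\log\big(2^Kf(p/2)/f(p)\big)$. Then $\kappa\ge0$, and
$$D(x)-R(x)\le\frac{2\kappa}s+Ks\qquad\text{for all }s\in(0,1].$$

*Proof.* By (1),
$$\kappa=\lambda_{p/2}(1)-\lambda_p(1),\qquad D(x)-R(x)=\mathbb E\log Z+\lambda_p(1).$$
Since $Z$ increases with $G$, we have $\kappa\ge0$.

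Couple $G$ so that it contains two independent copies $G_1,G_2$ of $G(n,p/2)$. Then
$$Z(S\cup G)^{-2}\le Z(S\cup G_1)^{-1}\,Z(S\cup G_2)^{-1}.$$
Given $S$, the two factors are independent, and their laws do not depend on $S$. Hence
$$\lambda_p(2)\le2\lambda_{p/2}(1)=2\lambda_p(1)+2\kappa.$$
By convexity, for $0<s\le1$,
$$\lambda_p(s)\ge\lambda_p(1)-(1-s)\big(\lambda_p(2)-\lambda_p(1)\big)\ge s\lambda_p(1)-2\kappa.$$
Combine this with Lemma 9 and divide by $s$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

**(A) ⇒ (B).** Assume "all", and fix $t\ge0$ and $a>0$. Lemmas 8(a) and 6(c) give
$$D(x_*+t)+Ka-o(K)\le D(x_*+t+a)\le F(x_*+t)+Ka+2K\log(1+e^{-a/2}).$$
Divide by $K$, let $n\to\infty$, and then let $a\to\infty$. With Lemma 6(a), this shows that
$$F(x_*+t),\ R(x_*+t)\text{ and }D(x_*+t)\text{ differ by }o(K).\tag{5}$$

Now assume "nothing", and fix $t\le0$ and $a>0$. Lemmas 8(b) and 6(c) give
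$$D(x_*+t)-o(K)\le D(x_*+t-a)\le F(x_*+t)+2K\log(1+e^{-a/2}).$$
So (5) also holds for $t\le0$.

Under (A), $D$ has a corner at $x_*$, and by (5) so does $F$. Lemma 8(c) gives the first part of (B). The second part is (5) at $t=0$.

**(B) ⇒ (C).** By (B), $F$ has a corner and $F(x_*)\ge R(x_*)-o(K)$. Hence
$$R(x_*+t)\ge F(x_*+t)\ge R(x_*)+K\max(t,0)-o(K).$$
The cases $t=\pm\log2$ are (C).

**(C) ⇒ (A).** The first inequality in (C) says that $\kappa=o(K)$ at $p_*$. Lemma 10, with $s$ fixed but arbitrarily small, gives $D(x_*)\le R(x_*)+o(K)$. The two inequalities in (C) now give, respectively,
$$D(x_*+\log2)\ge R(x_*+\log 2)\ge D(x_*)+K\log2-o(K),$$
$$D(x_*-\log2)\ge R(x_*-\log2)\ge D(x_*)-o(K).$$
The matching upper bounds hold because $0\le D'\le K$. By Lemma 8, the first line gives "all" and the second gives "nothing".

**The last assertion.** The deduction of "all" used only the first inequality in (C). Conversely, "all" alone gives (5) at $t=0$ and $t=\log2$. With Lemma 8(a), this yields that inequality. ∎

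**Proof of Corollary 2.** Let $y_q=\log(1/\psi_q)$ and $c=\log C$. Then $y_q\le x_q$, and $y_q$ is nondecreasing in $q$. Delocalization gives $F(y_q-c)=o(K)$ for $q\le q_0$. The subgraph attaining $\psi_q$, together with $F\ge0$, gives
$$F(x)\ge qK(x-y_q)\qquad\text{for all }x.\tag{6}$$

By Theorem 1 and Lemma 8(c), it suffices to prove two things: $F$ has a corner at $x_*$ if and only if $y_q-x_*\to0$ for all $q\in(0,1)$, and in that case $F(x_*)=o(K)$.

Suppose $F$ has a corner, and fix $0<\delta<q\le q_0$. Both $x_\delta$ and $x_q$ equal $x_*+o(1)$. By (6) and (3),
$$qK(x_q-y_q)\le F(x_q)\le F(y_q-c)+\delta K(x_q-y_q+c)+o(K).$$
Thus $(q-\delta)(x_q-y_q)\le\delta c+o(1)$. Letting $\delta\downarrow0$ gives $y_q-x_*\to0$. For $q>q_0$, use $y_{q_0}\le y_q\le x_q$.

Conversely, suppose $y_q-x_*\to0$ for all $q\in(0,1)$. Then $F(x_*-c)=o(K)$. The quantity $|J|x_*-\log M_J$ is at most $|J|(x_*-y_q)=o(K)$ if $|J|\ge qK$. It is at most $F(x_*-c)+cqK$ otherwise. Since $q$ is arbitrary, $F(x_*)=o(K)$. Now (6), with $q\uparrow1$, shows that $F$ has a corner. ∎

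**Comparison with the definition in [1].** Let $\alpha_q$ be the minimum of $v(J)/|J|$ over $J\subseteq H$ with $|J|\ge\max(1,qK)$. In [1], a dense graph is called delocalized if $\alpha_{q_0}\le\alpha_0+c/\log n$ for some constants $q_0>0$ and $c$. We may assume $q_0<1$.

Since $M_J\ge\binom n{v(J)}\ge n^{\alpha_0|J|}v^{-v}$, we have $\Phi(n^{-\alpha_0})\ge v^{-v}=e^{-o(K)}$. Since $M_J\le n^{v(J)}$, we have $n^{-\alpha_0}\le e^cn^{-\alpha_{q_0}}\le e^c\psi_{q_0}$. So such a graph is delocalized in our sense.

## 5. Proof of Theorem 3

### 5.1 Reduction to counting

Let $\eta=K^{-1}\sup_{x\ge0}(A(x)-F(x))$. For every graph $H$ and every $t>0$,
$$\varrho(x_q-t)\le q+\eta/t,\qquad\varrho(x_q+t)\ge q-\eta/t.\tag{7}$$
The first bound is trivial if $x_q-t<0$. Otherwise Lemma 6(a,b) and (3) give
$$tK\varrho(x_q-t)\le A(x_q)-F(x_q-t)\le\eta K+qKt.$$
In the same way,
$$-tK\varrho(x_q+t)\le A(x_q)-F(x_q+t)\le\eta K-qKt.$$

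Lemma 6 also gives $R\le F+\eta K$. In view of Theorem 1 and Corollary 2, **it therefore suffices to show that $\eta\to0$**.

Regard $H$ as a fixed subgraph of $K_n$. For a permutation $\sigma$ of $[n]$, let $J_\sigma=\{i\in H:\sigma(i)\in H\}$. Call $J\subseteq H$ **rare** at $p$ if $\mu_J(p)\le4^K\Phi(p)$. Let $N(p)$ be the number of distinct pairs $(J_\sigma,\sigma J_\sigma)$ with $J_\sigma$ rare. The two members of a pair are isomorphic subgraphs of $H$, so $N(p)$ is at most the square of the number of rare subgraphs.

**Lemma 11.** $A(x)\le F(x)+\log(1+N(p))$.

*Proof.* Let $\sigma$ be uniformly random. For isomorphic $J$ and $J'$ we have $\mathbb P(\sigma J=J')=1/M_J$. Hence
$$e^{A(x)}=\mathbb E\,p^{-|J_\sigma|}\le\sum_{(J,J')}\frac1{\mu_J(p)},$$
where the sum is over the distinct pairs $(J_\sigma,\sigma J_\sigma)$. There are at most $4^K$ pairs, so those with $J$ not rare contribute at most $1/\Phi(p)$ in total. Each remaining pair contributes at most $1/\Phi(p)$. ∎

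It remains to show that $N(p)\le e^{o(K)}$, uniformly in $p\in(0,1]$.

### 5.2 Counting the pairs

A pair is determined by the restriction of $\sigma$ to $V(J_\sigma)$, which is a partial map from $V(H)$ to itself. So $N(p)\le(v+1)^v$, which settles the dense case.

Now assume $K/v\to\infty$ and $\Delta=n^{o(1)}$, and let $n$ be large. Put
$$\delta=\max\Big\{\frac{\log\Delta}{\log n},\ (\log n)^{-1/2}\Big\}\to0 .$$
We use three standard facts.

* A $K$-element set has $e^{o(K)}$ subsets of size at most a given $o(K)$. In particular, $H$ contains only $e^{o(K)}$ forests, because $v=o(K)$.
* The falling factorial satisfies $(n)_u\ge(n/e)^u$.
* A graph with $u$ vertices and $c$ components has at most $n^c\Delta^u$ embeddings into $H$. To see this, place one root in each component and follow a spanning forest. For subgraphs of $H$, this also bounds the number of automorphisms.

Let $J$ be rare, with $u$ vertices. It has at most $u/2$ components, so
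$$M_J=\frac{(n)_u}{|\operatorname{Aut}J|}\ge(n/e)^un^{-u/2-\delta u}\ge n^{u/3}.$$
Since $\mu_J(p)\le4^K$, it follows that
$$u\log n\le3K(x+2).\tag{8}$$

Call a component of $J$ *small* if it has at most $1/\delta$ vertices, and *large* otherwise. There are at most $\delta u$ large components. At most $u/\delta$ vertex pairs lie inside small components.

**Case 1: $x\le\delta^{-1/2}$.** By (8), $u\log n\le6K\delta^{-1/2}$. Since $\log n\ge\delta^{-2}$, the small components contain at most $u/\delta\le6\sqrt\delta K$ edges. So the small parts of $J_\sigma$ and $\sigma J_\sigma$ can be chosen in $e^{o(K)}$ ways.

The two large parts are determined by the restriction of $\sigma$ to the vertices of the large components of $J_\sigma$. To specify this restriction, choose a spanning forest of those components, in $e^{o(K)}$ ways. Then choose its embedding into $H$, in at most
$$n^{\delta u}\Delta^u\le n^{2\delta u}\le e^{12\sqrt\delta K}$$
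ways. Hence $N(p)\le e^{o(K)}$.

**Case 2: $x>\delta^{-1/2}$.** Let $\bar J$ be obtained from $J$ by adding every edge of $H$ whose ends lie in the same component of $J$. Put $a=|\bar J\setminus J|$. We show that $a=o(K)$.

First add only the edges in large components, obtaining $J_1$. The graphs $J$ and $J_1$ have the same vertices and the same small components. Therefore
$$\frac{M_{J_1}}{M_J}=\frac{|\operatorname{Aut}J|}{|\operatorname{Aut}J_1|}\le|\operatorname{Aut}(\text{large part of }J)|\le n^{2\delta u}.$$
Every copy of $\bar J$ arises from a copy of $J_1$ by adding $a'=|\bar J\setminus J_1|\le a$ pairs inside small components. So
$$\frac{M_{\bar J}}{M_{J_1}}\le\frac{(u/\delta)^{a'}}{a'!}\le e^u\delta^{-a}.$$

In this case $p/\delta\le e^{-x/2}$. Since $J$ is rare,
$$\Phi(p)\le\mu_{\bar J}(p)\le4^K\Phi(p)\,n^{2\delta u}e^ue^{-ax/2}.$$
Using (8), $u\le K$ and $x\ge2$, we get $ax/2\le3K+12\delta Kx$. Thus $a\le30\sqrt\delta K$.

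A spanning forest of $J$ determines $\bar J$, and $J$ is obtained from $\bar J$ by deleting $a$ edges. There are therefore $e^{o(K)}$ rare subgraphs, and again $N(p)\le e^{o(K)}$.

The bounds in both cases are uniform in $p$. This proves Theorem 3. ∎

## 6. Proof of Theorem 4

Let $d$ be the degree of $H$, let $\Gamma=\operatorname{Aut}H$, and let $p_*=M_H^{-1/K}$. Take a nonempty $J\subseteq H$ with $u$ vertices and $c$ components. Put
$$\partial=du-2|J|,\qquad B=\{w\in V(J):\deg_Jw<d\}.$$
Then $|B|\le\partial\le dv$.

By Mader's theorem, a connected vertex-transitive graph of degree $d$ is $d$-edge-connected [7, Section 3.3]. So if $c\ge2$, each component of $J$ contributes at least $d$ to $\partial$. In all cases, $c\le1+\partial/d$.

**Claim.** $|\operatorname{Aut}J|\le v^c\,|\Gamma|^{u/v}\min\{d^v,(d!)^\partial\}$.

*Proof.* Choose a root in each component of $J$. The subgroup $\Gamma_1\le\operatorname{Aut}J$ that fixes all roots has index at most $v^c$. Order the other vertices so that each has a neighbour among the roots and earlier vertices. Repeated use of the orbit–stabilizer theorem shows that $|\Gamma_1|$ is a product of at most $v$ integers, each at most $d$. Thus $|\Gamma_1|\le d^v$, which gives the first bound. It also follows that every prime factor of $|\Gamma_1|$ is at most $d$.

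The group $\Gamma_1$ permutes $B$. The order of its image in $\operatorname{Sym}(B)$ divides both $|\Gamma_1|$ and $|B|!$. Each prime has exponent at most $|B|$ in $|B|!$, so this order is at most $(d!)^\partial$.

Let $W=V(H)\setminus V(J)$. Every edge of $H\setminus J$ has both ends in $B\cup W$. So each element of the kernel of the action on $B$ extends, by the identity on $W$, to an automorphism of $H$. The kernel therefore embeds in the pointwise stabilizer $\Gamma_{(W)}$. It remains to show that $|\Gamma_{(W)}|\le|\Gamma|^{u/v}$.

We use Shearer's inequality [8]. If each coordinate of a random vector lies in a fraction $\theta$ of a family of index sets, then the average entropy of the projections onto those sets is at least $\theta$ times the total entropy.

Apply this to $(g(w))_{w\in V(H)}$, with $g$ uniform in $\Gamma$, and to the sets $hW$ for $h\in\Gamma$. By transitivity, $\theta=1-u/v$. Each projection has entropy $\log(|\Gamma|/|\Gamma_{(W)}|)$, and the total entropy is $\log|\Gamma|$. The required bound follows. ∎

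We have $(n)_u\ge(n)_v^{u/v}$ and $|J|/K=u/v-\partial/(dv)$. Also $|\Gamma|\le vd^v\le(2d)^v$, so $M_H^{1/v}\ge n/(2ed)$. The claim therefore gives
$$\mu_J(p_*)\ge\frac{M_H^{\partial/(dv)}}{v^{1+\partial/d}\min\{d^v,(d!)^\partial\}}\ge\frac{\big(n/(2edv)\big)^{\partial/d}}{v\,\min\{d^v,(d!)^\partial\}}.\tag{9}$$

By passing to subsequences, we may assume that $d\to\infty$ or that $d$ is constant.

**Suppose $d\to\infty$.** By (9), $\Phi(p_*)\ge v^{-1}(2ed^2)^{-v}=e^{-o(K)}$. Lemma 8(d) gives $\tau_q\sim p_*$. Along a further subsequence, either $d\le(\log n)^2$ throughout, or $d>(\log n)^2$ throughout and $H$ is dense. Theorem 3 gives AoN in both cases.

**Suppose $d$ is constant.** Since $v=o(n)$, (9) gives $\mu_J(p_*)\ge\omega^\partial/v$ for some $\omega\to\infty$ that does not depend on $J$. So $\Phi(p_*)\ge1/v=e^{-o(K)}$, and again $\tau_q\sim p_*$. Moreover, $\partial=o(K)$ uniformly over the subgraphs that are rare at $p_*$.

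Let $X$ be the set of edges of $H\setminus J$ that meet $V(J)$. Then $|X|\le\partial$, and $J$ is a union of components of $H\setminus X$. There are at most $|X|+1$ such components. Hence only $e^{o(K)}$ subgraphs are rare.

Lemmas 6 and 11 give $R(x_*)\le A(x_*)\le F(x_*)+o(K)$. So (B) holds, and Theorem 1 applies. ∎

## 7. Proof of Proposition 5

### 7.1 Disjoint cliques

Put $\ell=\lfloor\log n\rfloor$, $k=\binom r2$, $p_*=M_H^{-1/K}$ and $\nu=n^rp_*^k/r!$. Then $\nu^\ell\sim\ell!$, so $\nu=O(\ell)$ and $p_*=n^{-r/k+o(1)}$.

If $J$ is a union of $j\le\ell$ of the cliques, then $\mu_J(p_*)\sim\nu^j/j!\ge1-o(1)$, uniformly in $j$. Every nonempty proper subgraph $I$ of an $r$-clique has $|I|/v(I)<k/r$, so
$$n^{v(I)}p_*^{|I|}\ge n^{\Omega(1)}.\tag{10}$$
Since $v=n^{o(1)}$, adding such an $I$ to $J$ as a new component increases $\mu_J(p_*)$. Hence $\Phi(p_*)\ge1-o(1)$, and Lemma 8(d) applies. By Theorem 1, AoN can only occur at $(1+o(1))p_*$.

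Take $p=2p_*$, and count the $r$-cliques in $Y$. There are $\ell$ planted ones. The expected number that share no edge with $S$ is at most $2^k\nu=O(\ell)$. By (10), the expected number of all others is $o(1)$.

Only edges in these cliques can have $m_i>0$, so $\mathbb E|\{i:m_i>0\}|=O(K)$. By Cauchy–Schwarz,
$$K^2\le\mathbb E|\{i:m_i>0\}|\cdot\mathbb E\sum_im_i^2 .$$
Thus $\operatorname{mmse}(2p_*)\le1-\Omega(1)$, and AoN fails. ∎

### 7.2 A bipartite family

Let $k\to\infty$ through even integers, and put
$$s=Ck,\qquad r=\lceil\beta k\rceil,\qquad d=s+k+r,\qquad n=2^d,\qquad b=2^k.$$
Let $\mathbb F$ be the field of order $2^{k/2}$, and fix $P\subseteq\mathbb F$ with $|P|=r$. Index the $b$ affine functions $\mathbb F\to\mathbb F$ as $\ell_z$, for $z\in\{0,1\}^k$.

The graph $H$ is bipartite. One side is $\{0,1\}^k$. The other is $W=W_0\sqcup W_1\sqcup W_2$, where
$$|W_0|=s,\qquad W_1=[k]\times\{0,1\},\qquad W_2=P\times\mathbb F.$$
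The neighbourhood of $z$ is
$$N_z=W_0\cup\{(j,z_j):j\in[k]\}\cup\{(a,\ell_z(a)):a\in P\}.$$
Distinct neighbourhoods share at most one point of $W_2$.

We have $K=bd$ and $|W|=o(b)$. Hence $v\sim b$ and $n^{|W|}=e^{o(K)}$. For large $k$, both $K\ge Cv\log v$ and $v\le n^{1/C}$ hold.

**First moments.** Clearly $\mu_H(1/2)\le n^v2^{-K}=e^{o(K)}$.

Let $J\subseteq H$, and let $B_J$ be the set of its vertices in $\{0,1\}^k$. For $z\in B_J$, let $j_z$ be the number of $J$-neighbours of $z$ in $W_1$. Then $\deg_Jz\le s+r+j_z$, and at most $2^{k-j_z}$ vertices have the same $J$-neighbourhood as $z$.

Keep $W$ fixed inside $[n]$, and map $B_J$ injectively into $[n]\setminus W$. There are at least $(n/2)^{|B_J|}$ such maps. Each resulting copy of $J$ arises at most $\prod_{z\in B_J}2^{k-j_z}$ times. So
$$M_J\ge\prod_{z\in B_J}2^{s+r+j_z-1}\ge2^{|J|-b}.$$
Thus $\Phi(1/2)\ge2^{-b}=e^{-o(K)}$, and Lemma 8(d) applies with $p_*=1/2$. By Theorem 1, AoN holds if and only if $f(1/2)\ge e^{-o(K)}$.

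Now work in $G(n,1/2)$, and fix a placement of $W$. For each vertex $w$ outside $W$, let $\mathcal Z_w$ be the set of $z$ such that $w$ is adjacent to all of $N_z$. Let $X_w$ be the number of $z$ such that $w$ is adjacent to all of $N_z\cap W_1$. These objects are independent for different $w$. The variable $X_w$ is a product of $k$ independent $\operatorname{Bin}(2,1/2)$ variables.

**The case $\beta<1/2$.** For $0<\alpha<1$,
$$\mathbb P(\mathcal Z_w\ne\emptyset)\le2^{-s}\,\mathbb E\min\{1,2^{-r}X_w\}\le2^{-s-\alpha r}\Big(\frac12+\frac{2^\alpha}4\Big)^k\le\frac{2b\,\theta^k}n,$$
where $\theta=2^{(1-\alpha)\beta}(1/2+2^\alpha/4)$. At $\alpha=1$ we have $\theta=1$ and $\frac{d}{d\alpha}\log\theta=(1/2-\beta)\log2>0$. So we can fix $\alpha<1$ with $\theta<1$.

A copy of $H$ with this placement of $W$ needs $b$ vertices with $\mathcal Z_w\neq\emptyset$. A union bound gives
$$f(1/2)\le n^{|W|}\frac{(2b\theta^k)^b}{b!}\le n^{|W|}(2e\theta^k)^b=e^{-\Omega(K)}.$$
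So AoN fails.

**The case $\beta\ge1/2$.** Label each $w$ with a uniformly random element of $\mathcal Z_w$, if that set is nonempty. Fix $z$ and condition on $z\in\mathcal Z_w$, an event of probability $1/n$.

Under this conditioning, $\log_2X_w$ has law $\operatorname{Bin}(k,1/2)$. So $X_w\le2^{k/2}\le2^r$ with probability at least $1/2$. Given the edges from $w$ to $W_1$, each of the other $X_w-1$ candidates lies in $\mathcal Z_w$ with probability at most $2^{1-r}$. On the event $X_w\le2^r$, the conditional mean of $|\mathcal Z_w|$ is therefore at most $3$. By Jensen's inequality, $w$ receives the label $z$ with probability at least $1/(6n)$.

Erase labels independently so that each label has probability exactly $1/(6n)$. If every label occurs exactly once, the graph contains $H$. Hence
$$f(1/2)\ge(n-|W|)_b\,(6n)^{-b}\Big(1-\frac b{6n}\Big)^n\ge(12e)^{-b}=e^{-o(K)}.$$
So AoN holds.

**The growth condition.** Since $K\to\infty$, the growth condition of [1] is equivalent to $A(K^{-1}\log M_H)=o(K)$. The function $A$ is $K$-Lipschitz and $K^{-1}\log M_H\to\log2$. So here the condition says that $A(\log2)=o(K)$.

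Consider the embeddings of $H$ that fix $W$ and permute $\{0,1\}^k$ by some $\pi$. Each has probability at least $n^{-v}$ under the uniform law. Each shares at least $\sum_z(s+k-\operatorname{dist}(z,\pi z))$ edges with $H$, where $\operatorname{dist}$ is Hamming distance. So
$$e^{A(\log2)}\ge e^{-o(K)}\,2^{-rb}\operatorname{per}\big(2^{-\operatorname{dist}(z,z')}\big)_{z,z'}.$$

All row and column sums of this matrix equal $(3/2)^k$. By the Egorychev–Falikman theorem [9], a doubly stochastic $b\times b$ matrix has permanent at least $b!/b^b\ge e^{-b}$. Hence
$$e^{A(\log2)}\ge e^{-o(K)}\big(2^{-r}(3/2)^k\big)^b.$$
This is $e^{\Omega(K)}$ when $\beta<\log_2(3/2)$. ∎
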